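\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\eu}{\varepsilon_{\mathrm{u}}}
\newcommand{\Eu}{E_{\mathrm{u}}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{Optimality of Forney's Erasure Exponents and the Reliability of Stop Feedback on Wideband Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study block codes whose decoder may erase, and variable-length codes whose receiver only tells the transmitter when to stop. Forney derived achievable error exponents for both in 1968. We prove that no code improves on them for the infinite-bandwidth Gaussian channel, for binary-input channels with positive transition probabilities and a cost-free input, and, to leading order, for very noisy discrete channels. In each case we determine the tradeoff between erasures and undetected errors at every rate, together with the reliability function under stop feedback. For the Gaussian channel of capacity $C$, the latter equals $2\sqrt{C}(\sqrt{C}-\sqrt{R})$, and further feedback of zero rate does not increase it. We also give a single-letter converse for all discrete memoryless channels with positive transition probabilities. For the binary symmetric channel, it is within a factor of two of Forney's exponent and is at most half of Burnashev's. Our proofs use a channel coding converse to find a rival message on a weaker auxiliary channel, and then carry that rival to the true channel by a coupling and a change of measure.
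\end{abstract}

\section{Introduction}

Consider a receiver that may decline to decide. It then fails in one of two ways: it erases, or it announces a wrong message. The second failure is usually far more costly, since an erasure can be repaired by a retransmission whereas an undetected error is acted upon. The basic question is how small the undetected error probability can be for a given rate and erasure probability.

Forney~\cite{forney} found the optimal decoder for any given code and bounded both probabilities by random coding. By repeating a codeword until it is accepted, he also obtained an error exponent for decision feedback that far exceeds the sphere-packing exponent. Repetition is a special case of variable-length coding with stop feedback~\cite{ppv}, in which the receiver chooses when the transmission ends.

Later work has mostly concerned achievability. Constant composition ensembles were analyzed in~\cite{ck,telatar}, and exact exponents of random codes were derived for erasure decoding in~\cite{sbm} and for stop feedback in~\cite{gms}. Such results do not exclude better codes. To our knowledge, a matching converse has been missing even for the classical channels whose ordinary reliability function is known at every rate, namely the infinite-bandwidth Gaussian channel, very noisy channels~\cite{gallager}, and energy-limited binary-input channels~\cite{gallagerenergy}. Viterbi~\cite{viterbi} showed in 1969 that Forney's exponents are exact for orthogonal signals. His extension to optimal codes, on the Gaussian and very noisy channels, rests on the hypothesis that one signal set is asymptotically optimal for all the decision rules at once.

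We prove the converse for these three classes with no such hypothesis. Our proof shares two standard tools with the method that Zhou and Hero~\cite{zhouhero} use for noisy 20 questions search. They exchange the actual channel for a more convenient one by a change of measure, and they obtain impossibility results from a non-asymptotic channel coding converse. Our converse uses both tools. The coding converse is applied to the substitute channel, where it shows that some wrong message is as likely as the true one. The change of measure then shows how likely that message remains on the actual channel.

\subsection{Main Contributions}

Firstly, we derive a non-asymptotic converse for the Gaussian channel that does not depend on the dimension of the code. It determines the best undetected error exponent at every rate and every erasure exponent, including rates below the critical rate. We obtain the same characterization for binary-input channels with a cost-free input, and for very noisy channels.

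Secondly, we determine the reliability function of these channels under stop feedback. The converse allows arbitrary stopping rules, common randomness, and any additional feedback of zero rate. Thus, repeating an orthogonal signal until it is accepted is optimal on the wideband channels.

Thirdly, we give a single-letter converse for discrete memoryless channels (DMCs). For a fixed DMC it does not in general meet Forney's bound, and we quantify the gap for the binary symmetric channel (BSC).

\subsection{Comparison with Most Related Works}

The closest work is~\cite{viterbi}, whose conditional statements for erasure decoding become unconditional here. We do not treat the list decoding regime of~\cite{forney,viterbi}.

The outer bounds of Nakibo\u{g}lu and Zheng~\cite{nz} for erasure decoding, and Burnashev's converse~\cite{burnashev} for variable-length codes, hold with full feedback. They therefore cannot capture the loss caused by its absence. On the Gaussian channel with constant power, full feedback attains $4(C-R)$~\cite{sb}, which is more than twice the value that we establish.

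Several ingredients are borrowed. Averaging the distance between two conditionally independent codewords is the argument behind the Plotkin and Elias bounds. Splitting the observation into a sphere-packing part and a two-codeword part is due to Shannon, Gallager and Berlekamp~\cite{sgb}. Auxiliary channels coupled to the true channel appear in converses for mismatched decoding~\cite{kg,somekh}. What we add is a choice of coupling that controls the likelihood of the second-best message at rates where decoding succeeds, and that is tight for the channels above.

\subsection{Organization of the Paper}

Section~\ref{sec:pf} defines the channels and the fundamental limits. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:conclusion} discusses what remains open.

\section{Problem Formulation}
\label{sec:pf}

\subsection*{Notation}
We write $[M]=\{1,\ldots,M\}$ and $[t]^+=\max\{t,0\}$. Logarithms are natural. The standard normal distribution function is $\Phi$, binary entropy is $h$, and relative entropy is $D(\cdot\|\cdot)$. For an input distribution $P$ and channels $V,W$, the mutual information is $I(P,V)$ and the conditional relative entropy is $D(V\|W|P)$.

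\subsection{System Model}

A message $U$, uniform on $[M]$, is sent as a codeword $x(U)$, and the receiver observes $Y$. The transmitter has an integer \emph{budget} $n$. We consider three channels.
\begin{enumerate}
\item \emph{The Gaussian channel.} Here $x(m)\in\mathbb{R}^N$ with $N$ arbitrary, $\|x(m)\|^2\le 2n$, and $Y$ is $x(U)$ plus a standard normal vector. Thus $n$ is the ratio of the energy to the one-sided noise density.
\item \emph{The on-off channel.} Here $x(m)\in\{0,1\}^N$ with $N$ arbitrary, and the support $\calA_m$ of $x(m)$ has at most $n$ elements. The channel is memoryless. The inputs $0$ and $1$ produce distinct, strictly positive distributions $P_0$ and $P_1$ on a finite alphabet.
\item \emph{The DMC.} Here $x(m)$ consists of $n$ letters, the alphabets are finite, and all transition probabilities $W(y|x)$ are positive.
\end{enumerate}
For block codes on the first two channels, we assume that every codeword meets its constraint with equality. This loses no generality, since we may append coordinates that the decoder ignores.

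The on-off channel is also a non-adaptive 20 questions game. The $i$-th question asks whether the target belongs to $\{m:i\in\calA_m\}$, each location is probed at most $n$ times, and the questioner may abstain.

\subsection{Definition of the Fundamental Limits}

\begin{definition}
An $(n,M,\varepsilon,\eu)$-code consists of $M$ codewords of budget $n$ and a decoder that outputs a message or an erasure. Here $\varepsilon$ is the probability that the output is not $U$, and $\eu$ is the probability that it is a message other than $U$. For $R>0$ and $E\ge0$, let $\Eu(R,E)$ be the supremum of $\limsup_n-\frac1n\log\eu$ over sequences of codes with
\begin{align}
M\ge e^{nR},\qquad \varepsilon\to0,\qquad \liminf_{n}-\tfrac1n\log\varepsilon\ge E .
\end{align}
\end{definition}

A variable-length code operates in slots. A slot carries one letter on a DMC, and a vector of predetermined finite length on the other channels. After each slot, the receiver returns a noiseless feedback symbol that depends on its observations. Each input depends on $U$ and on the earlier feedback. For every message, feedback string and $t$, the first $t$ inputs must satisfy the constraint of budget $t$. The receiver announces a message at a stopping time $\tau$. The terminals may share randomness that is independent of $U$ and of the noise.

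\begin{definition}
\label{def:F}
Let $F(R)$ be the supremum of $\limsup_n-\frac1n\log p_n$ over sequences of variable-length codes with $M\ge e^{nR}$, $\bbE[\tau]\le n$, error probability $p_n$, and at most $K_n=e^{o(n)}$ possible feedback strings in the first $2n$ slots.
\end{definition}

Stop feedback is the case $K_n=1$. Our achievability proofs use only this case, so all results on $F(R)$ also hold for the stop-feedback reliability function.

\section{Main Results}
\label{sec:results}

\subsection{Preliminaries}

Let $\bbP_m$ be the law of $Y$ given $U=m$, and let $w_m$ be its density. Define the \emph{margin}
\begin{align}
\Delta_m:=\min_{m'\ne m}\log\frac{w_m(Y)}{w_{m'}(Y)},\qquad \Delta:=\Delta_U .
\end{align}
It depends on the codewords but not on the decoder.

\begin{lemma}
\label{lem:margin}
Every $(n,M,\varepsilon,\eu)$-code satisfies $\varepsilon+e^\theta\eu\ge\Pr\{\Delta\le\theta\}$ for all $\theta$.
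\end{lemma}
\begin{IEEEproof}
Let $\mathcal{D}_m$ be the decoding region of $m$. Where $\Delta_m\le\theta$, we have $w_m\le e^\theta\sum_{m'\ne m}w_{m'}$. Hence the probability of a correct decision with $\Delta\le\theta$ is at most $\frac{e^\theta}{M}\sum_m\sum_{m'\ne m}\bbP_{m'}(\mathcal{D}_m)=e^\theta\eu$.
\end{IEEEproof}

The next lemma concerns an auxiliary observation $Z$. Suppose that, given $U=m$, it has density $e^{\ell_m}$ with respect to a fixed probability measure. A \emph{posterior sample} is a message $U'$ drawn from the conditional law of $U$ given $Z$, conditionally independently of $U$.

\begin{lemma}
\label{lem:rival}
Every guess $U'$ based on $Z$, possibly randomized, satisfies
\begin{align}
\Pr\{U'=U\}\le\Pr\{\ell_U>t\}+e^t/M\qquad\text{for all }t.\label{eq:guess}
\end{align}
Let $U'$ be a posterior sample, let $v(m)$ be Euclidean vectors with $\|v(m)\|^2\le2n$, and put $d=\frac12\|v(U)-v(U')\|^2$. Then, for $\delta\in(0,1]$,
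\begin{align}
\Pr\{U'\ne U,\ \ell_{U'}\ge\ell_U,\ d\le2(1+\delta)n\}\ge\frac\delta4-\frac12\Pr\{U'=U\}.\label{eq:rival}
\end{align}
\end{lemma}
\begin{IEEEproof}
Inequality \eqref{eq:guess} is the standard coding converse (cf.~\cite{vh}): bounding the density by $e^t$ gives $\Pr\{U'=U,\ell_U\le t\}\le e^t/M$. Next, $\bbE[d]=\bbE\|v(U)-\bbE[v(U)|Z]\|^2\le2n$, so Markov's inequality gives $\Pr\{d\le2(1+\delta)n\}\ge\delta/2$. Since $U$ and $U'$ are exchangeable given $Z$, imposing $\ell_{U'}\ge\ell_U$ on a symmetric event retains at least half of its probability.
\end{IEEEproof}

We now describe Forney's exponents. For the Gaussian channel, put $P_0=\mathcal{N}(0,1)$ and $P_1=\mathcal{N}(\sqrt2,1)$. For the Gaussian and on-off channels, let $L=\log(\mathrm{d}P_1/\mathrm{d}P_0)$ and define, for $s\in[0,1]$,
\begin{align}
\Lambda(s)&:=\log\bbE_{P_0}[e^{sL}],\qquad \mathrm{d}P_s:=e^{sL-\Lambda(s)}\mathrm{d}P_0,\qquad \mu(s):=\bbE_{P_s}[L]=\Lambda'(s),\\
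D_0(s)&:=D(P_s\|P_0)=s\mu(s)-\Lambda(s),\qquad D_1(s):=D(P_s\|P_1)=(s-1)\mu(s)-\Lambda(s).
\end{align}
The functions $\mu$ and $D_0$ are strictly increasing, and $D_1$ is strictly decreasing. The capacity per unit budget is $C=D_0(1)$.

Fix $R\in(0,C)$ and let $b_R$ solve $D_0(b_R)=R$. For $a\in[\max\{b_R,\frac12\},1]$, set
\begin{align}
b=\max\{b_R,1-a\},\qquad E=D_1(a)+D_0(b)-R.\label{eq:curve}
\end{align}
Then $b\le a$. As $a$ decreases, $E$ increases continuously and strictly from $0$ to a value $\Er(R)$, which is the ordinary reliability function. Each $E\in[0,\Er(R)]$ therefore determines $(a,b)$, and we define
\begin{align}
T(R,E):=\mu(a)-\mu(b).
\end{align}
For the Gaussian channel, $\Lambda(s)=s^2-s$ and $C=1$, which gives
\begin{align}
T(R,E)=2\big(1-\gamma(R,E)\big),\qquad
\gamma(R,E):=\begin{cases}\sqrt R+\sqrt E,&E\le R,\\ \sqrt{2(R+E)},&E\ge R.\end{cases}\label{eq:gamma}
\end{align}

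\subsection{Non-Asymptotic Bounds}

We first recall the achievability bound in the form that we need.

\begin{theorem}[Forney~\cite{forney}]
\label{thm:ach}
Let $\theta\ge0$, $0<1-a\le b\le1$ and $\rho=(1-a)/b$. On the Gaussian and on-off channels there is an $(n,M,\varepsilon,\eu)$-code with
\begin{align}
\varepsilon+e^\theta\eu\le M^\rho e^{(1-a)\theta}e^{n(\Lambda(a)+\rho\Lambda(b))}.
\end{align}
On a DMC, the same holds for any input distribution $P$, with $e^{\Lambda(a)+\rho\Lambda(b)}$ replaced by
\begin{align}
\sum_y\Big(\sum_xP(x)W(y|x)^a\Big)\Big(\sum_xP(x)W(y|x)^b\Big)^\rho.\label{eq:forneydmc}
\end{align}
\end{theorem}

A short proof is included in Section~\ref{proof:ach}. Our converse for the Gaussian channel is as follows.

\begin{theorem}
\label{thm:conv}
Let $\beta>0$ and $\kappa,\nu\ge0$ satisfy $\gamma:=\sqrt{(\beta+\kappa)^2+4\nu^2}\le1$. Let $\delta\in(0,1]$, $r=2\sqrt{n\log(16/\delta)}$ and $\theta=2(1+\delta)(1-\gamma)n$. Every $(n,M,\varepsilon,\eu)$-code for the Gaussian channel with $\log M\ge\beta^2n+r+\log(16/\delta)$ satisfies
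\begin{align}
\varepsilon+e^\theta\eu\ge\Pr\{\Delta\le\theta\}\ge\frac\delta8\,e^{-\kappa^2n-r}\,\Phi\Big(-2\nu\sqrt{(1+\delta)n}\Big).
\end{align}
\end{theorem}

The proof is in Section~\ref{proof:conv}. The parameter $\beta$ attenuates the signal until the rate exceeds capacity, so that a rival message appears. The attenuated channel is driven by noise that also drives the true channel. Hence the rival keeps its correlation with that noise when the amplitude is restored. The parameters $\kappa$ and $\nu$ push the noise away from the true codeword and toward the rival.

\subsection{Exact Exponents}

\begin{theorem}
\label{thm:main}
For the Gaussian channel and every on-off channel, every $R\in(0,C)$ and every $E\in[0,\Er(R)]$,
\begin{align}
\Eu(R,E)=E+T(R,E),\qquad F(R)=T(R,0)=\mu(1)-\mu(b_R).
\end{align}
\end{theorem}

The proof is in Section~\ref{proof:main}. Using \eqref{eq:gamma}, we obtain a closed form.

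\begin{corollary}
\label{cor:gauss}
For the Gaussian channel, $R\in(0,1)$ and $E\in[0,\Er(R)]$,
\begin{align}
\Eu(R,E)=\begin{cases}E+2\big(1-\sqrt R-\sqrt E\big),&E\le R,\\ E+2\big(1-\sqrt{2(R+E)}\big),&E\ge R,\end{cases}
\qquad F(R)=2\big(1-\sqrt R\big).
\end{align}
\end{corollary}

We make two remarks. Firstly, at $R=\frac14$ the reliability is $\frac14$ without feedback and exactly $1$ with stop feedback, whereas full feedback attains $3$~\cite{sb}. By Definition~\ref{def:F}, any improvement on $1$ requires feedback of positive rate.

Secondly, the converse at $E=0$ is strong. The proof shows that the undetected error exponent cannot exceed $T(R,0)$ even if the decoder is only required to be correct with probability $e^{-o(n)}$.

\subsection{Discrete Memoryless Channels}

A very noisy channel has the form
\begin{align}
W(y|x)=q(y)\big(1+\eta\varphi_x(y)\big),\qquad \sum_yq(y)\varphi_x(y)=0,\label{eq:vn}
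\end{align}
where $q$ is a strictly positive distribution, the functions $\varphi_x$ are not all equal, and $\eta\downarrow0$. We use the norm of $L^2(q)$ and write $\varphi_P=\sum_xP(x)\varphi_x$. After rescaling $\eta$, we may assume that $\max_P\sum_xP(x)\|\varphi_x-\varphi_P\|^2=2$. The capacity is then $\eta^2+O(\eta^3)$.

\begin{theorem}
\label{thm:vn}
Let $T$ and $\Er$ be the functions of the Gaussian channel. For the channels \eqref{eq:vn}, every $R\in(0,1)$ and every $E\in[0,\Er(R))$,
\begin{align}
\lim_{\eta\downarrow0}\frac{\Eu(\eta^2R,\eta^2E)}{\eta^2}=E+T(R,E),\qquad \lim_{\eta\downarrow0}\frac{F(\eta^2R)}{\eta^2}=2\big(1-\sqrt R\big).
\end{align}
\end{theorem}

The proof is in Section~\ref{proof:vn}.

For a fixed DMC, let $J(y,z|x)$ be a channel with an additional output $z$ in a finite alphabet, and let $J_Y$ and $J_Z$ be its marginals. Let $(X,Y,Z)\sim P\times J$, and draw $X'$ afresh from the conditional law of $X$ given $Z$. Define
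\begin{align}
f_J(P):=\bbE\Big[\log\frac{W(Y|X)}{W(Y|X')}\Big],
\end{align}
and let $\hat f_J$ be the upper concave envelope of $f_J$. Both are continuous on the simplex. Finally, put
\begin{align}
T^*(R,G):=\sup_P\inf\big\{[\hat f_J(P)]^+:\ I(P,J_Z)<R,\ D(J_Y\|W|P)\le G\big\}.
\end{align}

\begin{theorem}
\label{thm:dmc}
For every DMC, $0<R'<R$ and $0\le G<E$, we have $\Eu(R,E)\le G+T^*(R',G)$. Furthermore, $\Eu(R,0)$ and $F(R)$ are at most $T^*(R',0)$.
\end{theorem}

\begin{corollary}
\label{cor:bsc}
Consider the BSC with crossover probability $p\in(0,\frac12)$ and capacity $C$. Let $\lambda=\log\frac{1-p}{p}$ and $R=\log2-h(\omega)$, where $\omega\in(p,\frac12)$. Then
\begin{align}
(\omega-p)\lambda\le F(R)\le2(1-\omega)(\omega-p)\lambda\le\tfrac12(1-2p)\lambda\Big(1-\frac RC\Big).
\end{align}
\end{corollary}

Both are proved in Section~\ref{proof:dmc}. The leftmost expression is Forney's exponent, and the rightmost is half of Burnashev's. The factor $2(1-\omega)$ between our bounds is less than two and tends to one as $R\downarrow0$.

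\section{Proof of Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:ach}}
\label{proof:ach}

Put $\Sigma_m=\sum_{m'\ne m}w_{m'}(Y)/w_m(Y)$. Output $m$ if $e^\theta\Sigma_m<1$, which holds for at most one $m$, and erase otherwise. Then $\eu=\bbE[\Sigma_U;\,e^\theta\Sigma_U<1]$, so
\begin{align}
\varepsilon+e^\theta\eu=\bbE\min\{1,e^\theta\Sigma_U\}\le e^{(1-a)\theta}\,\bbE\Big[w_U(Y)^{a-1}\Big(\sum_{m'\ne U}w_{m'}(Y)^b\Big)^\rho\Big].
\end{align}
Here we used $\min\{1,t\}\le t^{1-a}$ and $(\sum_jt_j)^b\le\sum_jt_j^b$.

On the Gaussian and on-off channels, give each message its own $n$ coordinates, on which it sends $\sqrt2$ or $1$, respectively. Then $w_m$ is proportional to $e^{S_m}$, where $S_m$ is the sum of $L(Y_i)$ over those coordinates. The $S_m$ are independent given $U$, and Jensen's inequality for $t\mapsto t^\rho$ gives the result. On a DMC, draw all letters independently from $P$ and apply Jensen's inequality to the codewords other than $x(U)$.

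\subsection{Proof of Theorem \ref{thm:conv}}
\label{proof:conv}

\subsubsection{A rival on the attenuated channel}
Let $X=x(U)$, and let $N_1,N_2$ be independent standard normal vectors. Apply Lemma~\ref{lem:rival} to $Z=\beta X+N_1$, with the standard normal reference measure and $v(m)=x(m)$. Then
\begin{align}
\ell_m=\beta\langle x(m),Z\rangle-\beta^2n,\qquad \ell_U=\beta^2n+\beta\langle X,N_1\rangle.
\end{align}
Since $\langle X,N_1\rangle\sim\mathcal{N}(0,2n)$, each of the events $\{\langle X,N_1\rangle>r\}$ and $\{\langle X,N_1\rangle<-r\}$ has probability at most $\delta/16$. Taking $t=\beta^2n+r$ in \eqref{eq:guess} gives $\Pr\{U'=U\}\le\delta/8$ for a posterior sample $U'$.

Write $H=x(U')-X$ and $d=\frac12\|H\|^2$. Equal energies give $\langle H,X\rangle=-d$, and hence $\ell_{U'}-\ell_U=\beta(\langle H,N_1\rangle-\beta d)$. By \eqref{eq:rival}, with probability at least $\frac\delta4-\frac\delta{16}-\frac\delta{16}=\frac\delta8$,
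\begin{align}
U'\ne U,\qquad d\le2(1+\delta)n,\qquad\langle H,N_1\rangle\ge\beta d,\qquad\langle X,N_1\rangle\ge-r.\label{eq:good}
\end{align}

\subsubsection{Change of measure}
Let $\mathcal{S}_m$ be the set of vectors $z$ for which some $m'\ne m$, with $H=x(m')-x(m)$ and $d=\frac12\|H\|^2$, satisfies
\begin{align}
d\le2(1+\delta)n,\qquad\langle H,z\rangle\ge(\beta+\kappa)d.\label{eq:witness}
\end{align}
On the event \eqref{eq:good}, we have $N_1-\kappa X\in\mathcal{S}_U$. Translating the Gaussian density therefore gives
\begin{align}
\Pr\{N_1\in\mathcal{S}_U\}=\bbE\big[e^{\kappa\langle X,N_1\rangle-\kappa^2n};\,N_1-\kappa X\in\mathcal{S}_U\big]\ge\frac\delta8e^{-\kappa^2n-r}.\label{eq:shift}
\end{align}

\subsubsection{Final steps}
Realize the noise of the true channel as $N_0=((\beta+\kappa)N_1+2\nu N_2)/\gamma$, which is standard normal. Condition on $(U,N_1)$ with $N_1\in\mathcal{S}_U$, and fix $m'$, $H$ and $d$ as in \eqref{eq:witness}. The event $\{\langle H,N_2\rangle\ge2\nu d\}$ has conditional probability at least
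\begin{align}
\Phi\big(-\nu\sqrt{2d}\big)\ge\Phi\big(-2\nu\sqrt{(1+\delta)n}\big).
\end{align}
On this event $\langle H,N_0\rangle\ge\gamma d$, so
\begin{align}
\Delta\le\log\frac{w_U(Y)}{w_{m'}(Y)}=d-\langle H,N_0\rangle\le(1-\gamma)d\le\theta.
\end{align}
Together with \eqref{eq:shift} and Lemma~\ref{lem:margin}, this proves the theorem.

\subsection{Proof of Theorem \ref{thm:main}}
\label{proof:main}

\subsubsection{Achievability}
Let $E>0$. Apply Theorem~\ref{thm:ach} with $(a,b)$ from \eqref{eq:curve}, $M=\lceil e^{nR}\rceil$ and $\theta=nT(R,E)$. The exponent of the bound is
\begin{align}
-\Lambda(a)-\rho\Lambda(b)-\rho R-(1-a)\big(\mu(a)-\mu(b)\big)=D_1(a)+\rho\big(D_0(b)-R\big)=E,\label{eq:achexp}
\end{align}
because either $D_0(b)=R$ or $\rho=1$. Hence $\Eu(R,E)\ge E+T(R,E)$. The case $E=0$ follows by letting $E\downarrow0$.

If a code of budget $k$ is repeated until the decoder does not erase, then $\bbE[\tau]\le k/(1-\varepsilon)$ and the error probability is at most $\eu/(1-\varepsilon)$. Each slot carries one coordinate of every message, so the slot constraint holds. Taking $k=\lfloor(1-\xi)n\rfloor$ and rate $R/(1-2\xi)$, and letting $E\downarrow0$ and $\xi\downarrow0$, gives $F(R)\ge T(R,0)$.

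\subsubsection{From margins to exponents}
This step applies to all three channels. For $G,T\ge0$, call the triple $(R',G,T)$ \emph{forced} if, for every $\delta>0$ and all large $n$, every collection of at least $e^{nR'}$ codewords of budget $n$ contains a message $m$ with
\begin{align}
\bbP_m\{\Delta_m\le n(T+\delta)\}\ge e^{-n(G+\delta)}.\label{eq:forced}
\end{align}
Margins can only increase when codewords are removed. It therefore suffices to verify \eqref{eq:forced} on average over the messages of some subcode.

\begin{lemma}
\label{lem:forced}
Let $(R',G,T)$ be forced and let $R>R'$. If $E>G$, then $\Eu(R,E)\le G+T$. If $G=0$, then $\Eu(R,0)\le T$ and $F(R)\le T$.
\end{lemma}

\begin{IEEEproof}
Fewer than $e^{nR'}$ messages of any code violate \eqref{eq:forced}, since otherwise these messages would form a subcode that contradicts the definition. If $M\ge e^{nR}$ and $n$ is large, it follows that $\Pr\{\Delta\le n(T+\delta)\}\ge\frac12e^{-n(G+\delta)}$. For $\delta<E-G$, Lemma~\ref{lem:margin} then gives $\eu\ge\frac14e^{-n(G+T+2\delta)}$ for large $n$. This proves the first claim.

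Now let $G=0$. There are numbers $z_m$, and a constant $K$ depending only on the channel, such that
\begin{align}
\bbP_m\{|\Delta_m-z_m|\ge t\}\le4e^{-t^2/(Kn)}\qquad\text{for all }t>0.\label{eq:conc}
\end{align}
This follows from three standard inequalities~\cite{blm}.
\begin{itemize}
\item On the Gaussian channel, $\Delta_m$ is a $2\sqrt{2n}$-Lipschitz function of the noise, and Gaussian concentration applies.
\item On the on-off channel, $\Delta_m$ is a concave $\sqrt{2n}$-Lipschitz function of the independent bounded variables $L(Y_i)$, and Talagrand's convex concentration inequality applies.
\item On a DMC, $\Delta_m$ has bounded differences in $n$ independent outputs, and McDiarmid's inequality applies.
\end{itemize}
Take $t=n\sqrt{2K\delta}$, so that the right side of \eqref{eq:conc} is $4e^{-2\delta n}$. For large $n$, every $m$ satisfying \eqref{eq:forced} must have $z_m\le n(T+\delta)+t$. Lemma~\ref{lem:margin} with $\theta=n(T+\delta)+2t$ now yields
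\begin{align}
1-\varepsilon\le e^{-n(R-R')}+4e^{-2\delta n}+e^{n(T+\delta+2\sqrt{2K\delta})}\eu.
\end{align}
Since $\delta$ is arbitrary, at any fixed rate above $R'$,
\begin{align}
1-\varepsilon\ge e^{-o(n)}\quad\Longrightarrow\quad\eu\ge e^{-nT-o(n)}.\label{eq:strong}
\end{align}
In particular, $\Eu(R,0)\le T$.

Finally, consider variable-length codes as in Definition~\ref{def:F}. We may assume $p_n\to0$, passing to a subsequence that attains the upper limit. Fix $\xi\in(0,1)$ with $R/(1+\xi)>R'$, and let $k=\lfloor(1+\xi)n\rfloor$. By Markov's inequality, the receiver decides correctly by time $k$ with probability at least $c:=\xi/3$ for large $n$. Conditionally on the shared randomness, this probability is at least $c/2$ on a set of probability at least $c/2$. The conditional error probability exceeds $4p_n/c$ on a set of probability at most $c/4$. Fix a value of the shared randomness in the first set and outside the second.

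Each feedback string $f$ defines a block code of budget $k$. Decode it by outputting the receiver's decision if $\tau\le k$ and the outputs generate the string $f$, and by erasing otherwise. On outputs that generate $f$, this block code and the feedback scheme have the same densities. Thus, the probabilities of correct and of wrong decisions by time $k$ are the sums over $f$ of those of the block codes. Some block code therefore has $1-\varepsilon\ge c/(2K_n)$ and $\eu\le4p_n/c$. By \eqref{eq:strong}, $p_n\ge e^{-(1+\xi)nT-o(n)}$. Letting $\xi\downarrow0$ completes the proof.
\end{IEEEproof}

\subsubsection{Converse for the Gaussian channel}
Suppose $\gamma(R',G)\le1$. Apply Theorem~\ref{thm:conv} with
\begin{align}
\beta^2\uparrow R',\qquad\kappa^2=\min\{G,R'\},\qquad2\nu^2=[G-R']^+,\qquad\delta\downarrow0.
\end{align}
Then $\kappa^2+2\nu^2=G$ and $\gamma\uparrow\gamma(R',G)$, so $(R',G,T(R',G))$ is forced. Apply Lemma~\ref{lem:forced} with $R'\uparrow R$ and $G\uparrow E$, or with $G=0$ when $E=0$.

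\subsubsection{Converse for the on-off channel}
We show that, for $R'>0$ and $0<b\le a\le1$, the triple
\begin{align}
\big(R',\ D_1(a)+[D_0(b)-R']^+,\ \mu(a)-\mu(b)\big)\label{eq:onoff}
\end{align}
is forced. Given $\delta>0$, choose $\alpha\in(0,1]$ such that
\begin{align}
\alpha D_0(b)<R',\qquad(1-\alpha)D_0(b)\le[D_0(b)-R']^++\delta/2.
\end{align}
We construct a measure $\bbQ$ in three steps.

Firstly, mark each position independently with probability $\alpha$. At a marked position outside $\calA_U$, let $Y_i=Z_i\sim P_0$. At a marked position in $\calA_U$, let $Y_i\sim P_a$ and $Z_i\sim P_b$ be coupled so that $L(Y_i)\ge L(Z_i)$. Such a coupling exists because $P_a/P_b$ is a nondecreasing function of $L$. Different positions are independent given $U$. The auxiliary observation $Z$ consists of the marks and the values $Z_i$.

Secondly, let $k_m$ be the number of marked positions in $\calA_m$, and let $s_m$ be the sum of $L(Z_i)$ over them. Call $m$ \emph{plausible} if
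\begin{align}
|k_m-\alpha n|\le n^{2/3},\qquad|s_m-\alpha n\mu(b)|\le n^{2/3}.
\end{align}
By Chebyshev's inequality, $U$ is plausible with probability tending to one. Relative to the all-zero input, $\ell_m=bs_m-\Lambda(b)k_m$, so $\ell_U/n\to\alpha D_0(b)<R'$ in probability. Apply \eqref{eq:guess} to the guess that outputs the plausible message when there is exactly one. It follows that, with probability tending to one, some message other than $U$ is plausible. Let $U'$ be the smallest such message, and put $U'=U$ if there is none.

Thirdly, draw the unmarked outputs independently, from $P_a$ on $\calA_U$, from $P_b$ on $\calA_{U'}\setminus\calA_U$, and from $P_0$ elsewhere.

Write $S_m=\sum_{i\in\calA_m}L(Y_i)$, so that $w_m$ is proportional to $e^{S_m}$. The following estimates hold with $\bbQ$-probability tending to one, uniformly over codes. The outputs on $\calA_U$ are i.i.d.\ with law $P_a$, so $S_U=n\mu(a)+o(n)$. The marked part of $S_{U'}$ is at least $s_{U'}=\alpha n\mu(b)+o(n)$. Its unmarked part has $(1-\alpha)n+o(n)$ conditionally independent bounded terms, each of mean at least $\mu(b)$. Hence
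\begin{align}
\Delta\le S_U-S_{U'}\le n\big(\mu(a)-\mu(b)\big)+o(n).\label{eq:onoffmargin}
\end{align}

Define $\bbP$ on the same space by drawing $Y$ from the true channel, the marks independently, and each $Z_i$ from its $\bbQ$-conditional law given $(U,Y_i)$. Then
\begin{align}
\log\frac{\mathrm{d}\bbQ}{\mathrm{d}\bbP}=\sum_{i\in\calA_U}\log\frac{P_a(Y_i)}{P_1(Y_i)}+\sum_{\substack{i\in\calA_{U'}\setminus\calA_U\\ i\text{ unmarked}}}\log\frac{P_b(Y_i)}{P_0(Y_i)}\le n\big(D_1(a)+(1-\alpha)D_0(b)\big)+o(n),
\end{align}
again with $\bbQ$-probability tending to one. Thus the event \eqref{eq:onoffmargin} has $\bbP$-probability at least $e^{-n(D_1(a)+(1-\alpha)D_0(b))-o(n)}$, and \eqref{eq:onoff} is forced.

If $E>0$, take $(a,b)$ from \eqref{eq:curve}, increase $a$ slightly, and then take $R'$ close enough to $R$ that the second entry of \eqref{eq:onoff} is less than $E$. If $E=0$, take $a=1$ and $b=b_{R'}$. In both cases, Lemma~\ref{lem:forced} and continuity complete the proof.

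\subsection{Proof of Theorem \ref{thm:vn}}
\label{proof:vn}

Let $P^*$ maximize $\sum_xP(x)\|\varphi_x-\varphi_P\|^2$, and put $\psi_x=\varphi_x-\varphi_{P^*}$. The first-order conditions give $\|\psi_x\|^2\le2$, with equality on the support of $P^*$. For $s\in[0,1]$, define
\begin{align}
W_s(y|x):=q(y)\big(1+\eta\varphi_{P^*}(y)+s\eta\psi_x(y)\big),\qquad d(x,x'):=\tfrac12\|\psi_x-\psi_{x'}\|^2.
\end{align}
Then $W_1=W$, and $W_0$ does not depend on $x$. For bounded $u,u'$ of zero mean under $q$, Taylor's formula gives
\begin{align}
D\big(q(1+\eta u)\,\big\|\,q(1+\eta u')\big)=\tfrac12\eta^2\|u-u'\|^2+O(\eta^3).\label{eq:taylor}
\end{align}
Below, the implied constants do not depend on $n$, $\eta$ or the code, and $n\to\infty$ before $\eta\downarrow0$.

\subsubsection{Achievability}
Since $\sum_xP^*(x)\psi_x=0$,
\begin{align}
\sum_xP^*(x)W(y|x)^s=W_0(y)^s\Big(1+\tfrac12s(s-1)\eta^2\sum_xP^*(x)\psi_x(y)^2+O(\eta^3)\Big).
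\end{align}
As $a+\rho b=1$, the logarithm of \eqref{eq:forneydmc} is $\eta^2(\Lambda(a)+\rho\Lambda(b))+O(\eta^3)$, where $\Lambda(s)=s^2-s$. Use \eqref{eq:achexp} at an exponent slightly above $E$, with the rate and the threshold scaled by $\eta^2$. This gives the lower bound on $\Eu$, and repetition gives that on $F$.

\subsubsection{The auxiliary channel}
Fix $0<R'<R''<R$, and fix $G\in[0,E)$, or $G=0$ if $E=0$. Let $(a,b)$ correspond to $(R',G)$ in the Gaussian version of \eqref{eq:curve}, and put $\alpha=R'/b^2\le1$. If $\alpha<1$, then $a+b=1$. In either case,
\begin{align}
\alpha(1-a)^2+2(1-\alpha)b^2=G.\label{eq:cost}
\end{align}
Given at least $e^{n\eta^2R''}$ codewords, pass to a constant composition subcode with $\log M=n\eta^2R''+o(n)$.

Define $\bbQ$ as follows, with $X=x(U)$. Mark each position independently with probability $\alpha$. At a marked position, let $Y_i\sim W_a(\cdot|X_i)$ and $Z_i\sim W_b(\cdot|X_i)$ be maximally coupled. Then $Y_i\ne Z_i$ with conditional probability $O(\eta)$ given $(X_i,Z_i)$. At an unmarked position, let $Z_i$ be a blank. Write $V$ for the channel from $X_i$ to $Z_i$. Let $U'$ be a posterior sample given $Z$, and put $X'=x(U')$. Finally, draw each unmarked $Y_i$ from $aW(\cdot|X_i)+bW(\cdot|X_i')$.

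Use the reference measure obtained by replacing $W_b$ with $W_0$. By \eqref{eq:taylor}, $\ell_U$ is a sum of independent bounded terms with total mean at most $n(\eta^2R'+O(\eta^3))$. For small $\eta$, \eqref{eq:guess} therefore gives $\bbQ\{U'=U\}\to0$. By \eqref{eq:rival} with $v(m)=(\psi_{x_i(m)})_{i\in[n]}$, the event
\begin{align}
U'\ne U,\qquad\ell_U\le\ell_{U'},\qquad\sum_id(X_i,X_i')\le2(1+\delta)n\label{eq:vnevent}
\end{align}
has probability at least $\delta/4-o(1)$.

For a fixed $m'$ and a fixed triple $(x,x',z)$, count the positions with $(X_i,x_i(m'),Z_i)=(x,x',z)$. By Hoeffding's inequality, this count is within $\eta n$ of its conditional mean given $U$, except with probability $2e^{-2\eta^2n}$. Since $M\le e^{\eta^2n}$, with probability tending to one this holds for all $m'$ and all triples at once. In that case, every function $k$ satisfies
\begin{align}
\sum_ik(X_i,X_i',Z_i)=\sum_i\sum_zV(z|X_i)k(X_i,X_i',z)+O(\eta n\|k\|_\infty).\label{eq:typical}
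\end{align}

\subsubsection{The margin}
Define
\begin{align}
k(x,x',z):=\bbE_{\bbQ}\Big[\log\frac{W(Y_i|x)}{W(Y_i|x')}\,\Big|\,X_i=x,X_i'=x',Z_i=z\Big]-\frac1b\log\frac{V(z|x)}{V(z|x')}.
\end{align}
If $z$ is not a blank, both terms equal $\eta(\psi_x(z)-\psi_{x'}(z))+O(\eta^2)$. If $z$ is a blank, the second term vanishes and the first is $(a-b)\eta^2d(x,x')+O(\eta^3)$. Thus $\|k\|_\infty=O(\eta^2)$.

Put $j(x,x')=\frac12(\|\psi_x\|^2-\|\psi_{x'}\|^2)$, so that $\langle\psi_x,\psi_x-\psi_{x'}\rangle=d(x,x')+j(x,x')$. By \eqref{eq:taylor},
\begin{align}
\sum_yW_a(y|x)\log\frac{W(y|x)}{W(y|x')}&=\eta^2\big(a\,d(x,x')-(1-a)j(x,x')\big)+O(\eta^3),\\
\frac1bD\big(W_b(\cdot|x)\|W_b(\cdot|x')\big)&=\eta^2b\,d(x,x')+O(\eta^3).
\end{align}
Consequently,
\begin{align}
\sum_zV(z|x)k(x,x',z)=\eta^2\big((a-b)d(x,x')-\alpha(1-a)j(x,x')\big)+O(\eta^3).
\end{align}
Constant composition gives $\sum_ij(X_i,X_i')=0$. Given $(U,Z,U')$, the outputs $Y_i$ are independent. By Chebyshev's inequality and \eqref{eq:typical}, on the event \eqref{eq:vnevent} and outside a set of vanishing probability,
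\begin{align}
\Delta\le\sum_ik(X_i,X_i',Z_i)+\frac{\ell_U-\ell_{U'}}b+o(n)\le n\big(2(1+\delta)(a-b)\eta^2+O(\eta^3)\big)+o(n).\label{eq:vnmargin}
\end{align}

\subsubsection{Final steps}
Define $\bbP$ by drawing $Y$ from the true channel. Keep the law of the marks, the conditional law of each marked $Z_i$ given $(X_i,Y_i)$, and the conditional law of $U'$ given $Z$. Then
\begin{align}
\log\frac{\mathrm{d}\bbQ}{\mathrm{d}\bbP}=\sum_{i\text{ marked}}\log\frac{W_a(Y_i|X_i)}{W(Y_i|X_i)}+\sum_{i\text{ unmarked}}\log\frac{aW(Y_i|X_i)+bW(Y_i|X_i')}{W(Y_i|X_i)}.
\end{align}
We bound the two sums outside a set of vanishing $\bbQ$-probability, up to errors $O(\eta^3n)+o(n)$. The first is at most $n\eta^2\alpha(1-a)^2$, by \eqref{eq:taylor} and the law of large numbers. The second is $\eta^2(1-\alpha)b^2\sum_id(X_i,X_i')$, by \eqref{eq:taylor} and by \eqref{eq:typical} applied to its conditional mean given $(U,Z,U')$. On the event \eqref{eq:vnevent}, their total is at most $n\eta^2(1+\delta)G$, by \eqref{eq:cost}. If $G=0$, then $a=\alpha=1$ and $\bbQ=\bbP$.

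Combining this with \eqref{eq:vnmargin} and letting $\delta\downarrow0$, we find that the triple
\begin{align}
\big(\eta^2R'',\ \eta^2G+O(\eta^3),\ \eta^2T(R',G)+O(\eta^3)\big)
\end{align}
is forced, with second entry exactly zero if $G=0$. Apply Lemma~\ref{lem:forced} and let $\eta\downarrow0$. Then let $R'\uparrow R$ and, if $E>0$, $G\uparrow E$.

\subsection{Proof of Theorem \ref{thm:dmc} and Corollary \ref{cor:bsc}}
\label{proof:dmc}

\subsubsection{General channels}
By Lemma~\ref{lem:forced}, it suffices to show that $(R',G,T^*)$ is forced, where $T^*=T^*(R',G)$. Suppose that, for some $\delta>0$, there are codes with $n\to\infty$ and $M\ge e^{nR'}$ in which every message violates \eqref{eq:forced}. Pass to constant composition subcodes of size at least $e^{nR'-o(n)}$, and to a subsequence on which their compositions $P_n$ converge to some $P$. Choose $J$ with
\begin{align}
I(P,J_Z)<R',\qquad D(J_Y\|W|P)\le G,\qquad\hat f_J(P)\le T^*+\delta/4.
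\end{align}

Under $\bbQ$, send $X=x(U)$ through the memoryless channel $J$. Let $U'$ be a posterior sample given $Z$, and put $X'=x(U')$. In \eqref{eq:guess}, take an i.i.d.\ reference measure whose marginal is $(1-\xi)PJ_Z$ plus $\xi$ times the uniform distribution. Then $\ell_U/n$ converges in probability to a number at most $I(P,J_Z)-\log(1-\xi)$. For small $\xi$ this is less than $R'$, so $\bbQ\{U'=U\}\to0$.

Let $\Gamma=\sum_i\log\frac{W(Y_i|X_i)}{W(Y_i|X_i')}$, and let $\pi_i$ be the conditional law of $X_i$ given $(Z_l)_{l\ne i}$. Given these outputs, $(X_i,Y_i,Z_i,X_i')$ has exactly the law that defines $f_J(\pi_i)$. Also, $\frac1n\sum_i\bbE[\pi_i]=P_n$. Jensen's inequality gives, for large $n$,
\begin{align}
\bbE_{\bbQ}[\Gamma]=\sum_i\bbE[f_J(\pi_i)]\le n\hat f_J(P_n)\le n(T^*+\delta/2).
\end{align}
Since $|\Gamma|/n$ is bounded, Markov's inequality shows that $\bbQ\{\Gamma\le n(T^*+\delta)\}$ is bounded away from zero. The same then holds for $\bbQ\{\Delta\le n(T^*+\delta)\}$, because $\Delta\le\Gamma$ when $U'\ne U$.

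Finally, $\sum_i\log\frac{J_Y(Y_i|X_i)}{W(Y_i|X_i)}\le nG+o(n)$ with $\bbQ$-probability tending to one. On the true channel, therefore, $\Pr\{\Delta\le n(T^*+\delta)\}\ge e^{-nG-o(n)}$. This is a contradiction.

\subsubsection{The binary symmetric channel}
The lower bound is Forney's decision feedback exponent~\cite{forney}. For the upper bound, fix $\omega'\in(\omega,\frac12)$. Let $Z$ be the output of a BSC with crossover probability $\omega'$. If $Z=X$, put $Y=X$. If $Z\ne X$, put $Y=Z$ with probability $p/\omega'$, and $Y=X$ otherwise. Then $J_Y=W$, and $I(P,J_Z)\le\log2-h(\omega')<R'$ for some $R'<R$ and all $P$.

Given $X\ne X'$, exchangeability shows that $Z\ne X$ with probability $\frac12$. Hence $Y\ne X$ with conditional probability $p/(2\omega')$, and
\begin{align}
f_J(P)=\lambda\Big(1-\frac p{\omega'}\Big)\Pr\{X\ne X'\}.
\end{align}
Moreover, $\Pr\{X\ne X'\}=2\bbE[\mathrm{Var}(X\oplus Z|Z)]\le2\omega'(1-\omega')$. Thus $\hat f_J\le2(1-\omega')(\omega'-p)\lambda$, and we let $\omega'\downarrow\omega$.

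For the last inequality of the corollary, put $u=1-2\omega$ and $v=1-2p$, so that $0<u<v<1$. The expansion $\log2-h(\frac{1-u}2)=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}$ gives $R/C\le u^2/v^2$. Therefore
\begin{align}
2(1-\omega)(\omega-p)=\tfrac12(1+u)(v-u)\le\tfrac12\Big(1+\frac uv\Big)(v-u)=\frac v2\Big(1-\frac{u^2}{v^2}\Big)\le\frac v2\Big(1-\frac RC\Big).
\end{align}

\section{Conclusion}
\label{sec:conclusion}

We showed that Forney's erasure exponents are optimal at all rates on the infinite-bandwidth Gaussian channel, on on-off channels, and in the very noisy limit. The same argument determines the reliability function of these channels under stop feedback and under any feedback of zero rate.

Several questions remain. Firstly, our bounds do not meet for a fixed BSC. The coupling of Section~\ref{proof:dmc} lets the rival adapt to bit flips that are absent from the true channel, and a sharper argument would have to avoid this loss. Secondly, we have not treated list decoding, which corresponds to negative thresholds. There a nearby rival gains too little likelihood, so the distance bound in Lemma~\ref{lem:rival} points the wrong way. Thirdly, the peak-limited Poisson channel is not covered, because good codewords for it overlap substantially. Finally, it would be interesting to find how the reliability grows from Forney's value toward the full-feedback value as the feedback rate increases.

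\end{document}
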